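\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\V{{\mathbb V}}
\def\LL{{\mathbb L}}
\def\EE{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\cH{{\mathcal H}}
\def\G{\Gamma}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\u{{\mathfrak u}}
\def\Sp{{\mathrm{Sp}}}
\def\SL{{\mathrm{SL}}}
\def\GL{{\mathrm{GL}}}
\def\Mbar{\overline{\M}}
\def\Lbar{\overline{\cL}}
\def\Ubar{\overline{U}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\begin{document}

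\title[Completions of finite index subgroups in genus two]{On the completions of finite index subgroups of the mapping class group of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relative completion of every finite index subgroup of the mapping class group of genus two has a finitely presented Lie algebra. We determine its generators and bound the weights of its relations independently of the subgroup. We also treat all smooth varieties that dominate an arithmetic quotient of an irreducible Hermitian symmetric domain of rank at least two. Their relative completions are finitely generated, and are finitely presented whenever the quotient is not a Siegel threefold.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth complex variety. By Morgan \cite{mor}, the Malcev Lie algebra of $\pi_1(Y)$ has finitely many generators, of weights $-1,-2$, and finitely many relations, of weights $-2,-3,-4$. When $Y$ carries a variation of Hodge structure with algebraic monodromy group $G$, the natural invariant is the completion of $\pi_1(Y)$ relative to $G$. It is an extension of $G$ by a prounipotent group, whose Lie algebra we denote by $\u(Y)$. Finiteness is now a real question, because every irreducible representation of $G$ can contribute generators and relations. For $\SL_2(\Z)$ there are infinitely many generators.

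For the mapping class group $\G_g$ with $g\geq3$, Hain \cite{hain0,hain4} found a finite presentation, starting from Johnson's computation of the abelianized Torelli group. Watanabe \cite{wat} proved finite presentation for $\G_2$, with the single generating representation $V_{2+2}$. Here $V_{a+b}$ is the irreducible representation of $\Sp_4$ with highest weight $(a,b)$. His proof uses Petersen's computation \cite{pet2} of the cohomology of $\A_2$ and the nonvanishing of $L$-values of cusp forms.

In this paper, we treat all finite index subgroups $\G$ of $\G_2$. There is no automorphic description of their cohomology. Indeed, $\G_2$ virtually surjects onto a free group of rank two, so every finite group is a quotient of some $\G$, and the first Betti numbers are unbounded. We show that the part of the structure involving nontrivial representations of $\Sp_4$ is nevertheless tightly controlled. Write $\u_\G$ for the Lie algebra of the prounipotent radical of the completion of $\G$ relative to $\Sp_4$.

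\begin{bigtheorem}\label{main}
Let $\G$ be a finite index subgroup of $\G_2$, and let $r$ be the number of its orbits on the six Weierstrass points.
\begin{enumerate}
\item There is an isomorphism of $\Sp_4$-representations
$$H_1(\u_\G)\cong V_{2+2}\oplus V_{1+1}^{\oplus(r-1)}\oplus H_1(\G,\Q).$$
The first two summands have weight $-2$.
\item The Lie algebra $\u_\G$ is finitely presented. There is a constant $a_0$, independent of $\G$, such that each irreducible representation of minimal relations either has weight $-2$ or $-3$, or is a copy of $V_{a+b}$ of weight $-(a-b+4)$ with $b\leq4$ and $a\leq a_0$.
\end{enumerate}
\end{bigtheorem}

The first part gives $H^1(\G,V)$ for all $\G$ and all nontrivial irreducible $V$. For $g\geq3$ and subgroups containing the Torelli group, the corresponding computation is due to Hain \cite{hain1}.

Our second result puts this in a general setting. Let $G$ be a connected, almost $\Q$-simple group whose symmetric space $\D$ is an irreducible Hermitian domain of rank at least two. Let $X=\Lambda\backslash\D$, where $\Lambda\subset G(\Q)\cap G(\R)^\circ$ is arithmetic. We call $X$ a \emph{Siegel threefold} if $G$ is isogenous to the split group $\Sp_4$.

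\begin{bigtheorem}\label{general}
Let $Y$ be a smooth connected quasi-projective variety with a dominant morphism to the orbifold $X$.
\begin{enumerate}
\item The Lie algebra $\u(Y)$ has finitely many generators, of weights $-1,-2$.
\item If $X$ is not a Siegel threefold, then $\u(Y)$ has finitely many relations, of weights $-2,-3,-4$.
\end{enumerate}
\end{bigtheorem}

So Morgan's theorem holds verbatim for these relative completions. This applies to all finite index subgroups of $\G_3$. It also applies to every family of polarized K3 surfaces, Enriques surfaces or cubic fourfolds with dominant period map, once the algebraic monodromy group is made connected. We do not compute $a_0$. We also do not prove finite presentation for arbitrary varieties dominating a Siegel threefold.

Theorem \ref{main} will follow from Theorem \ref{h1} and Corollary \ref{relations}, and Theorem \ref{general} from Corollary \ref{fingen} and Proposition \ref{small boundary}.

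Our starting point is the method of infinitesimal invariants of Green, Voisin and Nori \cite{nori}. Keast and Kerr \cite{kk} combined it with Kostant's theorem to restrict the local systems on \'etale neighborhoods of $X$ that can carry normal functions. That local argument leaves infinite families of candidates for the domains of type IV, including the Siegel space of degree two. We cut these down by a maximum principle, and in genus two by the invariant theory of binary sextics. For the relations in genus two, we show that a class of large weight is detected on abelian groups of Dehn twists. Its restrictions to these groups are polynomials attached to the vertices of the Farey tree. An estimate from potential theory shows that they vanish in large degree. This replaces the $L$-functions of \cite{wat}.

Sections 2 and 3 contain the facts we need about mapping class groups and local systems. Section 4 reviews relative completion. The generators are treated in Section 5 and the relations in Section 6.

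\section{The mapping class group of genus two}

Let $\Sigma$ be a closed oriented surface of genus two, and let $T_c$ be the Dehn twist about a curve $c$. By the Birman--Hilden theorem, $\G_2$ modulo the hyperelliptic involution is the mapping class group of a sphere with six marked points $1,\dots,6$. Nonseparating curves correspond to simple arcs joining two marked points. A \emph{theta triple} is a set of three disjoint, pairwise nonisotopic, nonseparating curves. It corresponds to three disjoint arcs.

\begin{lemma}\label{transfer}
Let $\Pi$ be a finite index subgroup of the mapping class group $B$ of a one-holed torus with boundary $\delta$. If a homomorphism $\psi:\Pi\to\C$ kills all powers of nonseparating twists lying in $\Pi$, then it kills the powers of $T_\delta$ lying in $\Pi$.
\end{lemma}

\begin{proof}
Let $\psi':B\to\C$ be the transfer of $\psi$. Its value on a nonseparating twist is a sum of values of $\psi$ on powers of such twists. These twists generate $B$, so $\psi'=0$. Since $T_\delta$ is central, $\psi'(T_\delta^e)=[B:\Pi]\,\psi(T_\delta^e)$ whenever $T_\delta^e\in\Pi$.
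\end{proof}

\begin{lemma}\label{octahedron}
Let $m$ be a complex function on isotopy classes of nonseparating curves whose sum over every theta triple is zero. Then there is $y\in\C^6$ with $\sum y_i=0$ such that $m$ takes the value $y_i+y_j$ on every arc from $i$ to $j$.
\end{lemma}

\begin{proof}
Take any octahedral triangulation of the sphere with the marked points as vertices. Say $1,2$ are the poles and $3,4,5,6$ lie in this order on the equator. Write $[ij]$ for the value of $m$ on an edge, and $s$ for its sum over the eight edges meeting a pole. There are eight perfect matchings by edges. Adding the relations for the four that contain $34$ or $56$, and then for the other four, gives
$$2[34]+2[56]+s=0=2[45]+2[63]+s.$$
The value of $m$ on the meridian crossing $45$ is $-[34]-[56]$. On the meridian crossing $34$ it is $-[45]-[63]$. These agree, so $m$ does not change when an arc is moved across one marked point.

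Two arcs with the same endpoints are isotopic once the other marked points are forgotten. Hence $m$ takes a single value $m_{ij}$ on the arcs from $i$ to $j$. The relations now give $m_{ij}+m_{kl}=m_{ik}+m_{jl}$ for distinct $i,j,k,l$. Therefore $m_{ij}=y_i+y_j$ for some $y$, and any one relation gives $\sum y_i=0$.
\end{proof}

\section{Local systems over $X$ and over $\M_2$}

Representations and cohomology have complex coefficients from now on. Orbifolds are handled, as usual, by passing to finite Galois covers and taking invariants.

\subsection{Hodge theory}
A base point of $\D$ determines an element $h\in\g=\operatorname{Lie}G_\C$ and its eigenspace decomposition $\g=\g^{-1}\oplus\g^0\oplus\g^1$, where $\g^{-1}$ is the holomorphic tangent space. An irreducible representation $V$ defines a polarized complex variation of Hodge structure $\V$ on $X$, with conjugate $\V^*$. We always give it \emph{weight zero}: the $p$-eigenspace of $h$ has type $(p,-p)$. The indices $p$ lie in one coset of $\Z$ in $\Q$. After a shift of indices, $\V\oplus\V^*$ is a real variation in the usual sense.

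Let $U$ be a smooth variety with a normal crossing compactification $\Ubar=U\cup D$. Consider a polarized variation of weight zero on $U$ with quasi-unipotent local monodromy. We use Deligne's extension to $\Ubar$, with residue eigenvalues in $[0,1)$, and denote it by a bar. We need the following standard facts \cite{sai,cks}.
\begin{itemize}
\item The $i$th cohomology group has a functorial mixed Hodge structure (MHS) of weights $\geq i$. The weights are $\leq2i$ if the variation extends over $\Ubar$, and equal to $i$ if $U$ is projective.
\item The Hodge filtration $F$ comes from the logarithmic de Rham complex of Deligne's extension, and its spectral sequence degenerates at $E_1$.
\item The Hodge norms of local sections of Deligne's extension grow at most logarithmically along $D$.
\end{itemize}
By a class of type $(p,q)$ we mean an element of $I^{p,q}$ in Deligne's splitting.

On $X$, the graded de Rham complex of $\V$ is the complex of homogeneous bundles with fiber $\bigwedge^\bullet(\g^{-1})^*\otimes V$. Its $i$th cohomology sheaf $\E_i$ has fiber $H^i(\g^{-1},V)$, which is given by Kostant's theorem \cite{kos}; see \cite[\S2]{kk}. For $G=\Sp_4$ and $V=V_{a+b}$, put
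$$n=a-b.$$
Then the $\E_i$ come from irreducible representations of $\GL_2$, as follows:
\begin{equation}\label{table}
\begin{array}{c|cccc}
i&0&1&2&3\\ \hline
\text{highest weight}&(-b,-a)&(b+2,-a)&(a+3,1-b)&(a+3,b+3)\\
\text{Hodge degree}&-\frac{a+b}2&1-\frac n2&2+\frac n2&3+\frac{a+b}2
\end{array}
\end{equation}
The weight $(j,k)$ corresponds to $\Sym^{j-k}\EE\otimes(\det\EE)^k$, where $\EE$ is the Hodge bundle.

\subsection{Finite covers of $\M_2$}\label{covers}
Let $Y\to\M_2$ be the finite \'etale cover corresponding to $\G$. Let $\LL$ be the direct image of the constant sheaf and $\cL$ its flat bundle. Then
$$H^i(\G,V)=H^i(Y,\V)=H^i(\M_2,\V\otimes\LL).$$
The boundary of $\Mbar_2$ is $\Delta_0\cup\Delta_1$, and $\Mbar_2-\Delta_0=\A_2$. The divisor $\Delta_1$ is smooth and is the symmetric square of $\Mbar_{1,1}$. If $H_x$ denotes the $x$th symmetric power of the standard representation of $\SL_2$, the branching rule (see \cite{pet1}) reads
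\begin{equation}\label{branch}
V_{a+b}|_{\SL_2\times\SL_2}=\bigoplus_{i=0}^{n}\bigoplus_{l=0}^{b}H_{n-i+l}\boxtimes H_{i+l}.
\end{equation}
Thus each summand $H_x\boxtimes H_y$ has $x+y\geq n$, and $y=0$ forces $x=n$.

Let $K^p$ be the $p$th graded piece of the logarithmic de Rham complex of $\overline{\cV}$ on $\Mbar_2$. Let $K_0^p$ be the subcomplex of forms with no pole on $\Delta_1$, and let $K_1^p$ be the analogous complex on $\Delta_1$. The residue identifies $K^p/K_0^p$ with $K_1^{p-1}[-1]$. Since $\V$ has unipotent local monodromy and $\LL$ has zero Higgs field, the graded complex for $\V\otimes\LL$ is $K^p\otimes\Lbar$. We obtain exact sequences
\begin{equation}\label{residue}
\HH^i(\Mbar_2,K_0^p\otimes\Lbar)\to\Gr_F^pH^i(Y,\V)\to\HH^{i-1}(\Delta_1,K_1^{p-1}\otimes\Lbar).
\end{equation}

The Kodaira--Spencer map $\Sym^2\EE\to\Omega^1_{\Mbar_2}(\log\Delta_0)$ is an isomorphism, because it is one on $\A_2$ and at the general point of $\Delta_0$. So (\ref{table}) gives the cohomology sheaves of $K_0$ on all of $\Mbar_2$. Those of $K_1$ are given by (\ref{branch}). Write $\omega$ for the Hodge bundle of $\Mbar_{1,1}$. On $\Mbar_{1,1}^{\,2}$, a summand $H_x\boxtimes H_y$ contributes
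\begin{equation}\label{onB}
\begin{aligned}
&\omega^{-x}\boxtimes\omega^{-y}&&\text{to }\cH^0,&&\text{in Hodge degree }-(x+y)/2,\\
&\omega^{x+2}\boxtimes\omega^{-y}&&\text{to }\cH^1,&&\text{in Hodge degree }1+(x-y)/2,
\end{aligned}
\end{equation}
and one more term to $\cH^1$, with the roles of the two factors exchanged.

\begin{lemma}\label{negative}
If $y\geq1$, then $(\omega^j\boxtimes\omega^{-y})\otimes\Lbar$ has no nonzero section over $\Mbar_{1,1}^{\,2}$.
\end{lemma}

\begin{proof}
Use the period matrix $\left(\begin{smallmatrix}\tau'&z\\z&\tau\end{smallmatrix}\right)$. Near $z=0$, the bundle $\Lbar$ is generated by sections $z^se$, with $0\leq s<1$ and $e$ flat and multivalued. Its restriction to $z=0$ splits according to $s$. Fix $\tau'$. The $s$-component of a section has the form $g(\tau)z^s$, where $g$ is holomorphic on the upper half-plane with values in the fiber of $\LL$, and is bounded as $\operatorname{Im}\tau\to\infty$.

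The second copy of $\SL_2(\Z)$ divides $z$ by the usual factor of automorphy, and $\LL$ is unitary. Hence $|g(\tau)|(\operatorname{Im}\tau)^{(s-y)/2}$ is $\SL_2(\Z)$-invariant. Since $s-y<0$, it tends to zero at the cusp, and its logarithm is strictly subharmonic where it is finite. By the maximum principle, $g=0$.
\end{proof}

\begin{proposition}\label{types}
For every finite \'etale cover $Y$ of $\M_2$:
\begin{enumerate}
\item $\Gr_F^0H^1(Y,\V_{1+1})=0$;
\item each Hodge type $(p,q)$ of $H^2(Y,\V_{a+b})$ satisfies $p+q\leq3$ or $p=q=2+n/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the complex $K_0^0$ is exact and $\cH^0(K_1^{-1})=\omega^{-1}\boxtimes\omega^{-1}$. Apply (\ref{residue}) and Lemma \ref{negative}.

For (2), suppose $p>1-n/2$ and $p\neq2+n/2$. Then $K_0^p$ is exact in degrees $\leq2$, and $\cH^0(K_1^{p-1})=0$. Up to exchanging the factors, every summand of $\cH^1(K_1^{p-1})$ is $\omega^{x+2}\boxtimes\omega^{-y}$ with $y\geq1$, since $y=0$ would force $p=2+n/2$. So $\Gr_F^pH^2=0$. By conjugation, each of $p$ and $q$ is equal to $2+n/2$ or is at most $1-n/2$.
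\end{proof}

Shrinking $\G$ induces injections of MHSs on cohomology. We may therefore assume, when convenient, that $\G$ lies in the level $3$ subgroup. In that case let $Y^c$ be the normalization of $\A_2[3]$ in $Y$. It is a smooth variety, because the branch divisor is smooth. Each component of $Y^c-Y$ has a finite \'etale cover that is a product of two modular curves, possibly noncongruence ones.

\section{Review of relative completion and minimal presentations}

Let $\rho:\pi\to G(\Q)$ be a Zariski-dense homomorphism. The relative completion of $\pi$ is the universal proalgebraic extension of $G$ by a prounipotent group to which $\rho$ lifts. Its formation commutes with extension of scalars. If $Y\to X$ is dominant, then $\pi_1(Y)$ maps onto a finite index subgroup of $\Lambda$, which is Zariski-dense in $G$. So $\u=\u(Y)$ is defined.

\begin{theorem}[Hain \cite{hain3,hain0,hainDB}]\label{hain}
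The Lie algebra $\u$ has a real MHS with negative weights. There are $G$-equivariant morphisms of MHSs
$$H^i(\u)\to\bigoplus_VH^i(Y,\V)\otimes V^*,$$
where $V$ runs over the irreducible representations of $G$. The morphism is bijective for $i=1$ and injective for $i=2$.
\end{theorem}

Over $\C$, the Lie algebra $\u$ is the completion of $\Gr^W_\bullet\u$. A minimal presentation of the latter has generators $\Gr^W_\bullet H_1(\u)$. Its relations are the image of a graded $G$-equivariant injection of $\Gr^W_\bullet H_2(\u)$ into the commutator subalgebra of the free Lie algebra on these generators \cite[\S5]{hain0}. In particular, \emph{if $H_1(\u)$ is finite dimensional and the weights of $H_2(\u)$ are bounded, then $\u$ is finitely presented.}

We will also use the following Lefschetz theorem \cite[II.1.2]{gm}. Let $Z$ be a smooth connected variety with a quasi-finite map to a projective space. Let $Z'$ be the preimage of a general linear subspace, with $\dim Z'=d\geq1$. Then $(Z,Z')$ is $d$-connected. So restriction to $Z'$ is injective on $H^d$ with any local coefficients.

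\section{Generators}

\subsection{Dominant period maps}
After passing to finite covers, assume that $G$ is simply connected and $\Lambda$ is neat. Let $G_0$ be the noncompact simple factor of $G(\R)$. Choose a Cartan subalgebra containing $h$, and positive roots that include those of $\g^1$. Let $\alpha$ be the unique simple root with $\alpha(h)=1$, and let $\beta$ be the highest root of $G_0$, so that $\beta(h)=1$. The extended Dynkin diagrams show that the rank assumption on $\D$ is equivalent to
$$\langle\alpha,\beta^\vee\rangle=0.$$

Let $V$ be an irreducible representation of $G_0$ with lowest weight $-\lambda$. By Kostant's theorem, $\E_0$ lies in Hodge degree $-\lambda(h)$. The bundle $\E_1$ is irreducible, has the extremal weight $-\lambda+(\langle\lambda,\alpha^\vee\rangle+1)\alpha$, and lies in Hodge degree
$$p(V)=\langle\lambda,\alpha^\vee\rangle+1-\lambda(h).$$
Let $U\subset X$ be a nonempty Zariski open set, and let $\LL$ be a unitary local system on $U$ with finite local monodromy. The first part of the next proposition is the infinitesimal invariant of \cite{nori,kk}.

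\begin{proposition}\label{invariant}
\begin{enumerate}
\item The space $F^pH^1(U,\V\otimes\LL)$ is zero for $p>p(V)$. For $p=p(V)$ it injects into $H^0(U,\E_1\otimes\cL)$. Each section in the image is, locally on $\Ubar$, the projection of a logarithmic $1$-form with values in Deligne's extension.
\item The weights of $H^1(U,\V\otimes\LL)$ are $1$ and $2$. If this group is nonzero, then $F^{p(V)}\neq0$, possibly after replacing $(V,\LL)$ by $(V^*,\LL^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathrm{DR}$ be the holomorphic de Rham complex of $\V\otimes\LL$ on $U$. The inclusion $F^pH^1\to H^1$ factors through $\HH^1(U,F^p\mathrm{DR})$. For $p\geq p(V)$, the graded pieces of $F^p\mathrm{DR}$ have no $\cH^0$. So this hypercohomology is the space of sections of $\cH^1(F^p\mathrm{DR})$. That sheaf vanishes for $p>p(V)$, and therefore injects into $\E_1\otimes\cL$ for $p=p(V)$. A class in $F^p$ is locally represented by a closed logarithmic form in $F^p$. This proves (1).

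Let $-\lambda^*$ be the lowest weight of $V^*$. Both $\lambda$ and
$$s_\beta s_\alpha\lambda=\lambda-\langle\lambda,\alpha^\vee\rangle\alpha-\langle\lambda,\beta^\vee\rangle\beta$$
are weights of $V^*$. Also $\langle\lambda,\beta^\vee\rangle=\langle\lambda^*,\beta^\vee\rangle\geq\langle\lambda^*,\alpha^\vee\rangle$. Evaluating on $h$ gives
$$\lambda(h)+\lambda^*(h)\geq\langle\lambda,\alpha^\vee\rangle+\langle\lambda^*,\alpha^\vee\rangle,$$
that is, $p(V)+p(V^*)\leq2$. If $(p,q)$ is a Hodge type of $H^1$, then $p+q\geq1$. By (1) and conjugation, $p(V)-p$ and $p(V^*)-q$ are nonnegative integers. Hence $p+q\leq2$, and one of the two integers is zero.
\end{proof}

The proof of the next result adapts the classical argument that modular forms of negative weight vanish.

\begin{theorem}\label{uniform}
There is a constant $c(U)$, independent of $\LL$, such that $H^1(U,\V\otimes\LL)=0$ whenever $\langle\lambda,\beta^\vee\rangle>c(U)$.
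\end{theorem}

\begin{proof}
Let $X^*$ be the Baily--Borel compactification, and choose $\Ubar$ dominating a toroidal compactification of $X$. A power of the canonical bundle $K_X$ extends to an ample line bundle on $X^*$, whose sections have norms of at most logarithmic growth \cite{mum}. Choose a nonzero section $f$ of some $K_X^k$ that vanishes on $X^*-U$.

The Higgs field identifies $\Omega^1_U$ with a Hodge bundle of the adjoint variation, and this identification is meromorphic along $D$. So the Bergman norms of local sections of $\Omega^1_{\Ubar}(\log D)$ are bounded by a fixed negative power of a local equation $t$ of $D$. After replacing $f$ by a power, we have $|f|\,|\eta|=O(|t|)$ for every such section $\eta$. These choices depend only on $U$.

Suppose $H^1\neq0$. Duality preserves $\langle\lambda,\beta^\vee\rangle$, so we may assume that Proposition \ref{invariant} gives a nonzero section $\sigma$ of $\E_1\otimes\cL$. By the norm estimates, $|f\sigma|$ tends to zero along $D$. Let $\kappa$ be the sum of the roots of $\g^1$. The fiber of $\E_1\otimes K_X^k$ is irreducible and has the weight
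$$\mu=-\lambda+(\langle\lambda,\alpha^\vee\rangle+1)\alpha+k\kappa.$$
Lift $f\sigma$ to the part of $\Lambda\backslash G_0$ over $U$, and take its component of weight $\mu$. By irreducibility, this component is not identically zero. Its norm therefore has a positive maximum, say at $g_0$.

The root $\beta$ defines a totally geodesic disc in $\D$, which we translate by $g_0$. On this disc, homogeneous bundles split holomorphically and orthogonally according to weights. So near the center $w=0$, the norm of our component is
$$|g(w)|\,(1-|w|^2)^{\langle\mu,\beta^\vee\rangle/2},$$
with $g$ a holomorphic vector-valued function. If $\langle\mu,\beta^\vee\rangle<0$, its logarithm is strictly subharmonic, which contradicts maximality. Since $\langle\alpha,\beta^\vee\rangle=0$, we conclude that $\langle\lambda,\beta^\vee\rangle\leq k\langle\kappa,\beta^\vee\rangle$.
\end{proof}

\begin{corollary}\label{fingen}
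If $Y\to X$ is dominant, then $H_1(\u(Y))$ is finite dimensional, with weights $-1,-2$.
\end{corollary}

\begin{proof}
Take a general linear section of $Y$ of dimension $\dim X$, and then an open subset $Y'$ of it that is finite \'etale over some $U$. Restriction to $Y'$ is injective on $H^1$. An irreducible representation of $G$ is a tensor product over the simple factors of $G_\C$. The compact factors of $G(\R)$ give unitary local systems, and so does the direct image from $Y'$. (If there are compact factors, then $X$ is compact, so these local systems have finite local monodromy.)

Every simple coroot occurs in $\beta^\vee$. Hence, if $H^1(Y',\V)\neq0$, Theorem \ref{uniform} leaves finitely many choices for the tensor factor of $V$ belonging to $G_0$. The group $\operatorname{Aut}(\C)$ permutes the simple factors transitively and preserves the nonvanishing of $H^1$. So there are finitely many choices for every tensor factor. Now apply Theorem \ref{hain} and Proposition \ref{invariant}(2).
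\end{proof}

\subsection{Genus two}
Let $\mathrm{St}=\{y\in\C^6:\sum y_i=0\}$, with $\G_2$ acting through its permutation of the Weierstrass points.

\begin{theorem}\label{h1}
Let $\G\subset\G_2$ have finite index, and let $(a,b)\neq(0,0)$. Then
$$H^1(\G,V_{a+b})\cong\begin{cases}\C&\text{if }a=b=2,\\ \mathrm{St}^\G&\text{if }a=b=1,\\0&\text{otherwise.}\end{cases}$$
These groups are of Hodge type $(1,1)$.
\end{theorem}

\begin{proof}
\emph{Step 1: binary sextics.} We use the dictionary between Siegel modular forms and covariants, as in \cite{cfg}. Suppose $H^1(Y,\V)\neq0$. Put $d=p(V)=1-n/2$ and $j=a+b+2$. Proposition \ref{invariant} gives $2d\geq1$, so $n\leq1$. It also gives a nonzero section $\sigma$ of $\Sym^j\EE\otimes(\det\EE)^{-a}$ on $Y$.

A binary sextic $f$ with distinct roots defines the curve $y^2=f(x_1,x_2)$. The forms $x_i(x_1dx_2-x_2dx_1)/y$ are a frame of $\EE$. In this frame, $\sigma$ is a finitely many valued holomorphic function $s(f)$, whose values are binary forms of degree $j$. The frame remains a frame when $f$ acquires one double root, and $K^p=K_0^p$ there. So the branches of $s$ are bounded near the general point of the discriminant.

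By the theorems of Riemann and Hartogs, the $l$th elementary symmetric function $e_l$ of the branches extends to all sextics. It is $\SL_2$-equivariant. Replacing $f$ by $t^2f$ divides the frame by $t$, so $e_l$ is homogeneous of degree $l(j-2a)/2=ld$. Thus $e_l$ is a covariant of degree $ld$ and order $lj$.

A nonzero covariant of degree $\nu$ has order at most $6\nu$, with equality only for multiples of $f^\nu$. Hence $j\leq6d$, which leaves $(a,b)=(1,0),(1,1),(2,2)$. In the first and last cases $j=6d$. Then $s/f^d$ is a root of a polynomial with constant coefficients, so it is locally constant.

For $(1,0)$ we have $d=1/2$, and this is impossible because $f$ is not a square. For $(2,2)$ it gives $h^{1,1}+h^{1,0}=\dim F^1H^1\leq1$. By \cite[Cor.~6.3]{wat}, $H^1(\G_2,V_{2+2})$ is one dimensional, and it has type $(1,1)$ in our normalization. So it is all of $H^1(\G,V_{2+2})$.

\emph{Step 2: an upper bound for $V=V_{1+1}$.} It suffices to treat subgroups $\G$ that are normal in $\G_2$ and lie in the level $6$ subgroup, and to find a $\G_2$-equivariant isomorphism $H^1(\G,V)\cong\mathrm{St}$. The general case follows by taking invariants.

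By Propositions \ref{invariant} and \ref{types}(1), $H^1(Y,\V)$ has type $(1,1)$. Its subspace $H^1(Y^c,\V)$ has weight $1$, because a general curve section of the Satake compactification misses the boundary. So this subspace is zero, and a class $\xi$ is determined by its residues along $Y^c-Y$. These residues are its values on powers of separating twists $T_\delta$. Each lies in the line fixed by the corresponding $\SL_2\times\SL_2$. Projecting a cocycle to that line and applying Lemma \ref{transfer}, we see that $\xi$ is determined by its restrictions to powers of nonseparating twists.

Write $V_1=H_1(\Sigma,\C)$, and identify $V$ with $\bigwedge^2V_1$ modulo the symplectic class. The logarithm of $T_c$ is $N_c=\langle c,\cdot\rangle c$, up to a sign independent of $c$, and $N_cV=c\wedge c^\perp$. For $T_c^e\in\G$, the element $\xi(T_c^e)/e$ of $V/N_cV$ is invariant under the centralizer of $T_c$ in $\G$. That group has no invariants on $V/(c\wedge V_1)\cong H_1$. So the element is represented by some $c\wedge v$, and it is determined by
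$$m(c)=\langle c,v\rangle.$$
This number does not depend on the orientation of $c$.

Let $\{c_1,c_2,c_3\}$ be a theta triple, oriented so that $c_1+c_2+c_3=0$ in homology. Its twists generate an abelian group acting unipotently. The restriction of $\xi$ is thus given by a Lie algebra cocycle $N_{c_i}\mapsto c_i\wedge v_i$. The cocycle condition says that $\langle c_j,v_i\rangle=-\langle c_i,v_j\rangle$ for $i\neq j$. Therefore
$$\sum_im(c_i)=-\sum_{i\neq j}\langle c_j,v_i\rangle=0.$$
By Lemma \ref{octahedron}, the map $\xi\mapsto m$ is an equivariant injection into $\mathrm{St}$.

\emph{Step 3: five classes.} Consider the paths from the Weierstrass point $w_1$ to $w_j$ in the two-step unipotent completion of the fundamental groupoid of $\Sigma$. They form a torsor under a central extension of $V_1$ by $V$. The hyperelliptic involution acts by $-1$ on $V_1$ and trivially on $V$, so its fixed paths form a torsor under $V$. The action of $\G$ on this torsor gives a class $\xi_j\in H^1(\G,V)$.

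A separating twist $T_\delta$ acts trivially on the torsor if $w_1$ and $w_j$ lie on the same side of $\delta$. Otherwise it translates by the class of $\delta$ in $V$, which is nonzero. A relation $\sum_{j=2}^6t_j\xi_j=0$ therefore forces the sum of any three of the $t_j$ to vanish. So the five classes are independent.
\end{proof}

Since $\dim\mathrm{St}^\G=r-1$, Theorem \ref{main}(1) follows from Theorem \ref{hain}.

\section{Bounds for the weights of the relations}

\subsection{Boundary of codimension at least three}
Kabanov \cite{kab} used the smallness of the Satake boundary to bound weights on $H^2(\M_g,\V)$ for $g\geq3$. The same principle gives the following.

\begin{proposition}\label{small boundary}
If $X$ is not a Siegel threefold and $Y\to X$ is dominant, then $H^2(Y,\V)$ has weights at most $4$ for every $V$.
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is neat. The largest boundary components of the domains $\mathrm{I}_{p,q}$, $\mathrm{II}_m$, $\mathrm{III}_m$, $\mathrm{IV}_m$ have codimensions $p+q-1$, $2m-3$, $m$, $m-1$. For the exceptional domains the codimensions are $11$ and $17$. In rank at least two, codimension two occurs only for $\mathrm{III}_2=\mathrm{IV}_3$, and these components are rational only when $G$ is split. So a general surface section $S$ of $X^*$ lies in $X$.

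Choose a dense open $U\subset X$ over which $Y\to X$ is smooth and topologically locally trivial. The kernel of $H^2(Y,\V)\to H^2(Y_U,\V)$ comes from Gysin maps of divisors and has weight $2$. The pair $(U,U\cap S)$ is $2$-connected, and hence so is its preimage. Thus $H^2(Y_U,\V)$ injects into $H^2(Y_{U\cap S},\V)$. Since $S$ is projective, $\V$ extends over a normal crossing compactification of $Y_{U\cap S}$. So the last group has weights at most $4$.
\end{proof}

Together with Corollary \ref{fingen} and Section 4, this proves Theorem \ref{general}.

\subsection{Classes of top weight in genus two}
Return to a cover $Y$ of $\M_2$, with $\G$ in the level $3$ subgroup, and let $V=V_{a+b}$. By Proposition \ref{types}, the only weight of $H^2(Y,\V)$ that can exceed $3$ is $n+4$. We will prove the following.

\begin{theorem}\label{vanishing}
For each $b$ there is a constant $a(b)$, independent of $\G$, such that $\Gr^W_{n+4}H^2(Y,\V_{a+b})=0$ for $a>a(b)$.
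\end{theorem}

There are three steps. Classes of this weight do not extend over $Y^c$. They are therefore detected by theta triples. Finally, for large $a$, every class restricts to zero on every theta triple.

\begin{proposition}\label{compact type}
We have $\Gr^W_{n+4}H^2(Y^c,\V)=0$.
\end{proposition}

\begin{proof}
Let $\A^+$ be the standard partial compactification of $\A_2[3]$. It adds a universal elliptic curve over each one-dimensional Satake boundary component. The closure of the locus of products meets these divisors transversally, in disjoint torsion sections. Let $Y^+$ be the normalization of $\A^+$ in $Y$. It has only quotient singularities. Its boundary consists of families of connected covers $C'\to C$ of elliptic curves, branched over torsion points. The base of each family is a modular curve.

Let $S\subset Y^+$ be the preimage of a general hyperplane section of the Satake compactification. It is projective, and $S^\circ=S\cap Y^c$ is the complement of finitely many disjoint fibers $C'$. By the Lefschetz theorem, $H^2(Y^c,\V)$ injects into $H^2(S^\circ,\V)$.

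Let $N$ be the logarithm of the monodromy around $C'$, and put $M=V/NV$. The Leray spectral sequence of $\iota:S^\circ\to S$ gives an exact sequence of MHSs
$$H^2(S,\iota_*\V)\to H^2(S^\circ,\V)\to\bigoplus_{C'}H^1(C',M)(-1).$$
The first term is intersection cohomology, and so has weight $2$ \cite{sai}. The weight filtration of $M$ is induced by the monodromy filtration of $N$. Its graded piece $\Gr^W_xM$ is constant on $C$, and is the sum of the $H_y$ for which $H_x\boxtimes H_y$ occurs in (\ref{branch}). The residue of a class on $Y^c$ is invariant under the monodromy of the family of curves $C'$. So it is enough to show that $\Gr^W_{n+2}H^1(C',M)$ has no invariants.

Write the direct image of the constant sheaf under $C'\to C$ as $\C\oplus\mathcal P$. Then
$$H^1(C',M)=H^1(C,M)\oplus H^1(C,\mathcal P\otimes M).$$
The first summand is a quotient of the second cohomology, with coefficients in $V$, of the circle bundle around $C$. This is a Heisenberg nilmanifold. By Kostant's theorem for the Klingen parabolic, that cohomology group is the irreducible $\SL_2$-module $H_{a+1}$. So the first summand has no trivial subquotient.

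The sheaf $\mathcal P$ has cohomology only in degree $1$. The weight $n+2$ part of the second summand is therefore
$$H^1(C,\mathcal P)\otimes\Gr^W_{n+1}M.$$
By (\ref{branch}), the second factor is a sum of modules $H_y$ with $y\geq1$. A nonzero invariant would embed such an $H_y$ in $H^1(C,\mathcal P)$.

A hyperbolic element of the monodromy group, with expanding eigenvalue $\mu>1$, acts on $C'$ by a lift of an affine Anosov map of $C$. The lift is Anosov or pseudo-Anosov, with orientable foliations. For such a map, the stretch factor $\mu$ is a simple eigenvalue on $H^1(C')$, and all other eigenvalues are smaller in modulus \cite[Thm.~5.3]{mcm}. As $\mu$ already occurs on $H^1(C)$, the number $\mu^y$ is not an eigenvalue on $H^1(C,\mathcal P)$. Hence there is no invariant.
\end{proof}

For a theta triple $\Theta$, let $Z_\Theta\cong\Z^3$ be the intersection of $\G$ with the group generated by its three twists.

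\begin{proposition}\label{detect}
A nonzero class $\xi\in H^2(\G,V)$ of type $(2+n/2,2+n/2)$ has nonzero restriction to some $Z_\Theta$.
\end{proposition}

\begin{proof}
By Proposition \ref{compact type} and the Gysin sequence, $\xi$ has a nonzero residue along a component of $Y^c-Y$. Pull it back to a product $C_1\times C_2$ of modular curves. By (\ref{branch}), it is a class of weight $n+2$ in $H^1(C_1,H_n)\oplus H^1(C_2,H_n)$. Classes that vanish at all cusps have weight $n+1$ \cite{zuc}. So the residue is nonzero on a loop around a cusp, say of $C_1$.

The tube over this loop is a torus, which we describe by twists. There are a separating curve $\delta$, bounding one-holed tori $\Sigma_1$ and $\Sigma_2$, and a nonseparating curve $c\subset\Sigma_1$. There is also $\ell\in V^*$, fixed by $T_c$ and by the mapping class group of $\Sigma_2$, such that
$$\langle\xi,(T_c^e\wedge T_\delta^e)\otimes\ell\rangle\neq0$$
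for sufficiently divisible $e$. Here $g\wedge g'$ is the torus cycle of two commuting elements.

Let $\Pi$ be the subgroup of $\G$ supported on $\Sigma_2$. The function $g\mapsto\langle\xi,(T_c^e\wedge g)\otimes\ell\rangle$ is a homomorphism $\Pi\to\C$. By Lemma \ref{transfer}, it is nonzero on a power of $T_{c'}$ for some nonseparating $c'\subset\Sigma_2$. Take any theta triple containing $c$ and $c'$.
\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}
We need an elementary instance of the obstruction to fast decreasing polynomials studied by Ivanov and Totik \cite{it}.

\begin{lemma}\label{potential}
Let $\phi:\R\to(0,\infty)$ be continuous, with $|\log\phi(t)|=O(\log(2+|t|))$ and $\phi(t)=1-|t|/2$ for $|t|\leq2/3$. There are $\epsilon>0$ and $\vartheta<1$ with the following property. If $k\geq1$ and a polynomial $Q$ satisfies $|Q|\leq\phi^k$ on $\R$, then $|Q|\leq\vartheta^k$ on $[-\epsilon,\epsilon]$.
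\end{lemma}

\begin{proof}
Let $\Phi$ be the continuous function on $\C$ given in each half-plane by the Poisson integral of $\log\phi$. The function $\log|Q|$ is bounded above by its own Poisson integral, as one sees factor by factor. So $\log|Q|\leq k\Phi$.

Let $|z|=R<1/3$. On $[-2/3,2/3]$ we have $\log\phi(t)\leq-|t|/2$, and $|t-z|\leq2t$ for $t\geq R$. The rest of the real line contributes $O(R)$ to $\Phi(z)$. Thus
$$\Phi(z)\leq-\frac{|\operatorname{Im}z|}{8\pi}\int_R^{2/3}\frac{dt}t+O(R).$$
For small $R$, the mean of $\Phi$ on the circle $|z|=R$ is therefore negative. Fix such an $R$. By continuity, the means on circles of radius $R$ centered in a small interval $[-\epsilon,\epsilon]$ are at most some $\log\vartheta<0$. The lemma follows from the subharmonicity of $\log|Q|$.
\end{proof}

Fix $b$ and any class $\xi\in H^2(\G,V_{a+b})$, and put $k=a+b+2$. By Proposition \ref{detect}, it suffices to show that $\xi$ vanishes on every $Z_\Theta$ when $k$ is large in terms of $b$.

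\emph{The polynomials.} Let $\Theta=\{c_1,c_2,c_3\}$, oriented so that $c_1+c_2+c_3=0$ in homology. These classes span a Lagrangian $A\subset H_1(\Sigma,\Z)$. The group $Z_\Theta$ maps isomorphically onto a lattice in the unipotent group with Lie algebra $\n=\Sym^2A_\R$. By van Est's theorem, $H^2(Z_\Theta,V)=H^2(\n,V)$. By (\ref{table}), this is $\Sym^kA_\C$ up to a power of the determinant. We fix these identifications for all $A$, compatibly with $\Sp_4(\Z)$ up to sign.

The restriction of $\xi$ is then a homogeneous polynomial $P_\Theta$ of degree $k$ on the plane $A_\R^*$. Let $\|P_\Theta\|$ be its supremum on the hexagon $|c_1|,|c_2|,|c_3|\leq1$. This number depends only on the $\G$-orbit of $\Theta$, and there are finitely many orbits. Put
$$\mathsf M=\max_\Theta\|P_\Theta\|.$$

\emph{Adjacent triples.} The complement of $c_1\cup c_2$ is a four-holed sphere. It contains a curve of homology class $c_1-c_2$, which completes $c_1,c_2$ to a theta triple $\Theta'$ with the same $A$. The difference $J=P_\Theta-P_{\Theta'}$ restricts to zero on the subalgebra $\n'$ spanned by $c_1^2$ and $c_2^2$. We claim that
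\begin{equation}\label{jump}
J=\sum_{i\leq b\ \text{or}\ i\geq k-b}j_i\,c_1^ic_2^{k-i}.
\end{equation}
Use a maximal torus for which $c_1,c_2$ have weights $(-1,0),(0,-1)$. The monomials are the weight vectors of $H^2(\n,V)$, and their weights are $(1-b+i,a+3-i)$ for $0\leq i\leq k$. The kernel of restriction to $\n'$ is $H^1(\n/\n',H^1(\n',V))$. By (\ref{branch}), its weights have the form $(x+3,1-y)$ or $(1-x,y+3)$. So one coordinate is at most $1$, which proves (\ref{jump}).

\emph{The estimate.} On the segment $c_1=t$, $c_2=1-t$, $0\leq t\leq1$, we have $|c_1-c_2|\leq\max(t,1-t)$. Hence
$$|P_{\Theta'}|\leq\mathsf M\max(t,1-t)^k\quad\text{and}\quad|J|\leq2\mathsf M$$
there. By Markov's inequality, the $l$th derivative of $J$ on the segment is at most $2\mathsf M(2k^2)^l$. The numbers $j_i$ with $i\leq b$ are the first Taylor coefficients of $(1-t)^{-k}J$ in the variable $t/(1-t)$. So they are $O(k^{2b}\mathsf M)$, with a constant depending only on $b$. The same holds for $i\geq k-b$, by symmetry. Each of the at most $2b+2$ monomials in (\ref{jump}) is bounded by $\max(t,1-t)^k$.

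Apply this to all three pairs of curves in $\Theta$ and use homogeneity. We obtain
\begin{equation}\label{median}
|P_\Theta(v)|\leq C_b\,k^{2b}\,\mathsf M\,\nu(v)^k\qquad\text{for all }v\in A_\R^*,
\end{equation}
where $\nu(v)$ is the median of $|c_1(v)|,|c_2(v)|,|c_3(v)|$ and $C_b$ depends only on $b$.

On the hexagon, $\nu\leq1$, with equality only at the six vertices. Consider the line
$$(c_1,c_2,c_3)=(t,\,1-t/2,\,-1-t/2)$$
through one vertex. The restriction of $\nu$ to it satisfies the hypotheses of Lemma \ref{potential}. Every point of the hexagon near that vertex is a multiple, by a factor at most $1$, of a point of the line with $t$ small. So the lemma improves (\ref{median}) to $|P_\Theta|\leq C_bk^{2b}\mathsf M\vartheta^k$ on a fixed neighborhood of each vertex in the hexagon. Outside these neighborhoods, $\nu$ is bounded by a constant less than $1$. Thus there is an absolute constant $\vartheta_1<1$ with
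$$\mathsf M\leq C_b\,k^{2b}\,\vartheta_1^k\,\mathsf M.$$
For $k$ large in terms of $b$, this forces $\mathsf M=0$. Theorem \ref{vanishing} follows. \qed

\begin{corollary}\label{relations}
Put $a_0=\max_{0\leq b\leq4}a(b)$, and let $\G\subset\G_2$ have finite index. If $V_{a+b}$ occurs in $\Gr^W_{-w}H_2(\u_\G)$ with $w\geq4$, then $w=a-b+4$, $b\leq4$ and $a\leq a_0$. In particular, $\u_\G$ is finitely presented.
\end{corollary}

\begin{proof}
By Theorem \ref{hain}, $\Gr^W_wH^2(\G,V_{a+b})\neq0$. This remains true after intersecting $\G$ with the level $3$ subgroup. Proposition \ref{types} gives $w=a-b+4$.

The representation $V_{a+b}$ also occurs in weight $-w$ of the free Lie algebra on the generators. By Theorem \ref{h1}, the nontrivial generators are $V_{1+1}$ and $V_{2+2}$, both of weight $-2$. Comparing highest weights gives $a\leq w$, that is, $b\leq4$. Theorem \ref{vanishing} now gives $a\leq a_0$. So the weights of the relations are bounded, and finite presentation follows from Section 4.
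\end{proof}

\end{document}
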